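\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{thm-no-num}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\K}{{\rm K}}
\newcommand{\HH}{{\rm H}}
\newcommand{\J}{{\rm J}}
\newcommand{\M}{{\rm M}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Inv}{{\rm Inv}}
\newcommand{\Spec}{{\rm Spec}}

\begin{document}
\title[Invariants of the stack of elliptic curves]{Cohomological invariants and Brauer group of the stack of elliptic curves: a short proof}
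\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Di Lorenzo and Pirisi's description of the cohomological invariants and the Brauer group of $\Mcal_{1,1}$ over an arbitrary field. We correct an invariant along the discriminant, extend it to the space of all Weierstrass equations, and contract that space to its origin. No theory of wild ramification is needed.
\end{abstract}
\maketitle

\section*{Introduction}
\subsection*{Background on cohomological invariants}

A cohomological invariant of the stack $\Mcal_{1,1}$ over a field $\bfk$ attaches to each elliptic curve over an extension $F/\bfk$ a cohomology class of $F$, compatibly with field extension and specialization. This notion is due to Pirisi \cite{Pir}, who modelled it on Serre's invariants of algebraic groups \cite{GMS}. For coefficients of torsion prime to the characteristic, and ${\rm char}(\bfk)\neq 2,3$, the invariants of $\Mcal_{1,1}$ were found in \cite{Pir,DP21} by means of homotopy invariance.

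\subsection*{In positive characteristic}

For $p$-torsion in characteristic $p$ the coefficients are the groups
\[
\HH^{n+1}_{p^r}(F)=\HH^{n+1}(F,\ZZ/p^r(n)),\qquad \K^n_{p^r}(F)=\HH^n(F,\ZZ/p^r(n)),
\]
and the first of these is not homotopy invariant. Building on Totaro's work on algebraic groups \cite{Tot}, Di Lorenzo and Pirisi defined invariants of stacks with these coefficients and obtained the following result \cite[Theorem 7.1]{DP25}.

\begin{thm-no-num}
If $\bfk$ has characteristic $p>0$, then for all $r\geq 1$
\[
\Inv^\bullet(\Mcal_{1,1},\HH_{p^r})\simeq \Inv^\bullet(\bA^1,\HH_{p^r})\oplus
\begin{cases}
\J^{\bullet-1}_{2^r}(\bfk) & \text{if } p=2,\\
\HH^{\bullet-1}_{3}(\bfk) & \text{if } p=3,\\
0 & \text{if } p>3.
\end{cases}
\]
Here $\J^n_{2^r}(\bfk)$ consists of the pairs $(w,\beta)\in \HH^n_{2^r}(\bfk)\times \K_2^{n-1}(\bfk)$ with $4w=\mu(\beta)$, where $\mu$ is the composition $\K_2^{n-1}(\bfk)\subset\Omega^{n-1}_\bfk\to \HH^n_2(\bfk)\subset\HH^n_{2^r}(\bfk)$.
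\end{thm-no-num}

(The introduction of the arXiv version of \cite{DP25} prints $\HH_{3^r}^{\bullet-1}$ in the second line. The group in their Theorem 7.1 is the one above.)

\subsection*{The Brauer group of $\Mcal_{1,1}$}

Antieau and Meier \cite{AM} determined $\Br(\Mcal_{1,1})$ over $\ZZ$ and over finite and algebraically closed fields of characteristic different from $2$. Shin \cite{Shin} treated finite and algebraically closed fields of characteristic $2$. Achenjang \cite{Ach}, extending work of Meier \cite{Mei}, computed the group over regular noetherian $\ZZ[1/2]$-schemes. The answer over an arbitrary field is \cite[Theorem 9.1]{DP25}.

\begin{thm-no-num}
For every field $\bfk$, the group $\Br(\Mcal_{1,1})$ is the direct sum of $\Br(\bA^1_\bfk)$ and
\[
\begin{cases}
\HH^1(\bfk,\ZZ/12) & \text{if } {\rm char}(\bfk)\neq 2,\\
\HH^1(\bfk,\ZZ/3)\oplus \J & \text{if } {\rm char}(\bfk)=2 \text{ and } x^2+x+1 \text{ has no root in } \bfk,\\
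\HH^1(\bfk,\ZZ/12)\oplus \ZZ/2 & \text{if } {\rm char}(\bfk)=2 \text{ and } x^2+x+1 \text{ has a root in } \bfk.
\end{cases}
\]
In the second case $\J$ is a subgroup of $\HH^1(\bfk,\ZZ/8)$ which contains $\HH^1(\bfk,\ZZ/4)$ with index two.
\end{thm-no-num}

\subsection*{The method}

The statements are Di Lorenzo and Pirisi's, and the contribution of this paper is the proof. Their proof lists the invariants of the open substack $j\neq 0,1728$ and decides which ones extend across the missing points, where the automorphism groups jump. This requires Izhboldin's filtration on wildly ramified classes, a theory of tame classes modulo $p^r$, and separate leading term computations for $p=2$, $p=3$ and $p>3$. The approach through the coarse space in \cite{Ach} also needs a special computation at $j=0$ in characteristic $3$, and it excludes characteristic $2$.

We work at $j=\infty$, where nothing jumps: $1/j$ is a uniformizer along the discriminant in the space $\bA^5$ of Weierstrass equations. There are two steps.
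\begin{enumerate}
\item By partial fractions, an invariant becomes unramified along the discriminant once we subtract a class from the affine $j$-line, a multiple of $\{\Delta\}$ and, if $p=2$, a multiple of one more explicit class. By purity the difference extends over the origin of $\bA^5$.
\item The scaling $a_i\mapsto t^ia_i$ does not change an elliptic curve, and moves its equation to the origin as $t\to 0$. Taking the residue at $t=0$ gives the relation which defines the second summand in the first theorem. Taking the value at $t=0$ shows that the difference is constant.
\end{enumerate}

The second step adapts the Swan--Weibel homotopy trick for graded rings (see \cite[Chapter V]{Lam}). The extra class in characteristic $2$ is a modification of the symbol $[\alpha,\Delta\}$ found in \cite{DP25}. Other borrowed ideas are credited where they occur. No result of \cite{DP25} is used.

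\subsection*{Content of the paper}

Section \ref{sec:coh} lists the standard facts on logarithmic de Rham--Witt sheaves that we quote, and Section \ref{sec:inv} recalls the definition of an invariant.

Section \ref{sec:two} reproves the general theorem of \cite{DP25} which identifies the cohomological Brauer group of a smooth quotient stack with a group of invariants. It is used only in Section \ref{sec:brauer}.

Section \ref{sec:line} contains three lemmas on the affine line. In Section \ref{sec:main} we carry out the two steps above and prove the first theorem.

Section \ref{sec:ell} treats mod $\ell$ coefficients and $\K_{p^r}$, and Section \ref{sec:brauer} deduces the second theorem.

\subsection*{Notation}

Stacks and algebraic spaces are quasi-separated and of finite type over $\bfk$. Cohomology is \'etale (lisse-\'etale on stacks) unless marked otherwise, and differentials are absolute. We write $A_N$ for the $N$-torsion of an abelian group $A$, and $\Br'$ for the torsion subgroup of $\HH^2(-,\Gm)$. A class and its pullback to a larger ring are often denoted by the same letter. References to \cite{DP25} follow the numbering of the arXiv version.

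\section{\'Etale motivic cohomology}\label{sec:coh}

In this section $R$ is a regular ring which is essentially of finite type over a field of characteristic $p$, or the henselization of a local such ring. Let $\nu_r(n)=W_r\Omega^n_{\log}$, with $\nu_r(n)=0$ for $n<0$. Since $\ZZ/p^r(n)=\nu_r(n)[-n]$ by \cite{GL}, our coefficients are
\[
\K^n_{p^r}(R)=\HH^0(R,\nu_r(n)),\qquad \HH^{n+1}_{p^r}(R)=\HH^1(R,\nu_r(n)).
\]
They are functorial for all ring homomorphisms. A unit $b$ has a symbol $\{b\}\in\K^1_{p^r}(R)$, and $\HH^\bullet_{p^r}(R)$ is a module over $\K^\bullet_{p^r}(R)$. We use the following three facts.

\smallskip
\noindent\textbf{(A) Exact sequences} (\cite[Propositions 2.8 and 2.12]{Shiho}, \cite[I.3.23]{Ill}). On the \'etale site of $R$ the sequences
\begin{gather}
0\to \nu_1(n)\to \Omega^n\xrightarrow{\,C^{-1}-1\,}\Omega^n/\dd\Omega^{n-1}\to 0,\label{eq:AS}\\
0\to \nu_m(n)\xrightarrow{\ \iota\ }\nu_r(n)\xrightarrow{\ \pi\ }\nu_{r-m}(n)\to 0,\label{eq:dev}\\
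0\to \Gm\xrightarrow{\ p^r\ }\Gm\to\nu_r(1)\to 0\label{eq:Kummer}
\end{gather}
are exact. Here $C^{-1}$ is the inverse Cartier operator and $\pi$ is truncation. The map $\iota$ is characterized by the property that $\nu_r\xrightarrow{\pi}\nu_m\xrightarrow{\iota}\nu_r$ is multiplication by $p^{r-m}$. Both $\iota$ and $\pi$ commute with pullback and with multiplication by symbols.

\smallskip
\noindent\textbf{(B) Symbols} (\cite[Corollary 2.8]{BK}, \cite{GS}, \cite[Section 5]{Shiho}). For a field $F$, the group $\K^n_{p^r}(F)$ is the $n$-th Milnor $\K$-group of $F$ modulo $p^r$. If $R$ is a DVR with fraction field $F$ and residue field $\kappa$, then $\K^n_{p^r}(R)$ is the kernel of the tame symbol $\partial:\K^n_{p^r}(F)\to\K^{n-1}_{p^r}(\kappa)$.

\smallskip
\noindent\textbf{(C) Injectivity and purity} (\cite{GS}, \cite[Theorem 4.1]{Shiho}). If $R$ is local with fraction field $F$, then $\HH^{n+1}_{p^r}(R)\to\HH^{n+1}_{p^r}(F)$ is injective. Its image is the intersection of the subgroups $\HH^{n+1}_{p^r}(R_{\mathfrak p})$, for $\mathfrak p$ of height one.

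\smallskip
The connecting map of \eqref{eq:AS} assigns to each form in $\Omega^n_R$ a class in $\HH^{n+1}_p(R)$. The class of $a\in R$ is its Artin--Schreier character $[a]$, and wedging a form with $\dd b/b$ multiplies its class by $\{b\}$. By \eqref{eq:Kummer} we have $\HH^2_{p^r}(R)=\Br(R)_{p^r}$ when $R$ is local.

\begin{lm}\label{lm:dev}
\begin{enumerate}
\item The map $\Omega^n_R\to\HH^{n+1}_p(R)$ is surjective.
\item The sequence $\HH^{n+1}_{p^m}(R)\xrightarrow{\iota}\HH^{n+1}_{p^r}(R)\xrightarrow{\pi}\HH^{n+1}_{p^{r-m}}(R)\to 0$ is exact.
\item For a field $F$, the map $\iota$ identifies $\HH^\bullet_{p^m}(F)$ and $\K^\bullet_{p^m}(F)$ with the $p^m$-torsion of $\HH^\bullet_{p^r}(F)$ and $\K^\bullet_{p^r}(F)$ respectively.
\end{enumerate}
\end{lm}
\begin{proof}
The last two sheaves in \eqref{eq:AS} are quasi-coherent when $R$ acts through Frobenius, so they have no higher cohomology. This gives (1) and $\HH^2(R,\nu_1(n))=0$. By \eqref{eq:dev} and induction $\HH^2(R,\nu_m(n))=0$ for all $m$, which gives (2).

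Over a field $\pi$ is surjective on $\HH^0$ by (B), so every $\iota$ is injective on both $\HH^0$ and $\HH^1$. Hence $p^m=\iota\pi$ has the same kernel as the truncation to level $r-m$, and (3) follows from \eqref{eq:dev}.
\end{proof}

\section{Invariants of algebraic stacks}\label{sec:inv}

Let $\M$ be one of the following functors on finitely generated extensions of $\bfk$: the functor $\HH^{n+1}_{p^r}$ if ${\rm char}(\bfk)=p$, the Brauer group, or a cycle module in the sense of Rost \cite{Rost}, for instance $\K^\bullet_{p^r}$.

A \emph{geometric DVR} is the local ring of a $\bfk$-variety at a regular point of codimension one. For such a ring $R$, with fraction field $F$ and residue field $\kappa$, there is a subgroup $\M(R)\subset\M(F)$ of \emph{unramified} classes and a specialization map $\M(R)\to\M(\kappa)$. In the first two cases these come from functoriality. For a cycle module, $\M(R)$ is the kernel of the residue $\partial$, and $x$ specializes to $\partial(\{\varpi\}x)$, where $\varpi$ is any uniformizer.

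\begin{df}
An invariant $\gamma\in\Inv(\Xcal,\M)$ of an algebraic stack $\Xcal$ assigns to each isomorphism class of points $x\in\Xcal(F)$ an element $\gamma(x)\in\M(F)$, naturally in $F$. We require that for every geometric DVR $R$ and every $x\in\Xcal(R)$, the class $\gamma(x_F)$ is unramified and specializes to $\gamma(x_\kappa)$.
\end{df}

For graded coefficients we write $\Inv^n(\Xcal,\M)$ for the invariants with values in $\M^n$. If $X=\Spec(R)$ is smooth, every class in $\HH^{n+1}_{p^r}(R)$ defines an invariant of $X$ by pullback.

\begin{rmk}
This agrees with the definition in \cite[Section 2]{DP25}. For cycle modules the translation is \cite[Remark 1.6]{Rost}. For $\M=\HH^{n+1}_{p^r}$, the condition imposed there is that $\gamma(x_F)$ agrees, over the fraction field of the henselization $R^{\rm h}$, with the lift of $\gamma(x_\kappa)$ to $\M(R^{\rm h})\simeq\M(\kappa)$. Our condition clearly implies this. Conversely, the obstruction to lying in $\M(R)$ belongs to the second cohomology of $\nu_r(n)$ with support in the closed point, which by excision is the same for $R$ and $R^{\rm h}$. So $\gamma(x_F)\in\M(R)$, and it has the right specialization by (C) for $R^{\rm h}$.
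\end{rmk}

The only general property we need is the following one, which goes back to \cite{Pir}.

\begin{lm}\label{lm:generic}
An invariant of a smooth irreducible scheme $X$ is determined by its value at the generic point. This value is unramified at all points of codimension one.
\end{lm}
\begin{proof}
The second claim is part of the definition. Let $f_1,\dots,f_d$ be a regular system of parameters at $x\in X$, and let $x_i$ be the generic point of $\Spec(\Ocal_{X,x}/(f_1,\dots,f_i))$. Then $x_{i-1}$ and $x_i$ are the two points of a geometric DVR. Hence an invariant which vanishes at $x_0$ vanishes at $x_d=x$.
\end{proof}

\section{Invariants in degree two}\label{sec:two}

\begin{thm}\label{thm:BrInv}
Let $\Xcal$ be the quotient stack of a smooth scheme by a smooth affine group, over any field. Then pullback to points gives an isomorphism $\HH^2(\Xcal,\Gm)\simeq\Inv(\Xcal,\Br)$. In particular $\Br'(\Xcal)_{p^r}=\Inv^2(\Xcal,\HH_{p^r})$ in characteristic $p$.
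\end{thm}
\begin{proof}
Call a stack \emph{good} if this map is bijective. For a regular integral noetherian scheme $X$, purity \cite[Theorem 1.2]{Ces} says that $\HH^2(X,\Gm)$ is the intersection of the groups $\Br(\Ocal_{X,x})$, for $x$ of codimension one, in the Brauer group of the function field. So smooth schemes are good by Lemma \ref{lm:generic}.

Suppose that $W\to\Xcal$ is a smooth cover to which all field-valued points lift, and that
\begin{equation}\label{eq:equalizer}
\HH^2(\Xcal,\Gm)\to\HH^2(W,\Gm)\rightrightarrows\HH^2(W\times_\Xcal W,\Gm)
\end{equation}
is an equalizer. If $W$ and $W\times_\Xcal W$ are good, then so is $\Xcal$. Indeed, pullback to $W$ injects $\Inv(\Xcal,\Br)$ into this equalizer, and the injection is a left inverse of the map in the statement. We apply this twice.

First let $\Xcal$ be a smooth algebraic space and $W$ a Nisnevich cover by a scheme. We argue as in \cite[Section 7]{Pir} and \cite[Section 3]{DP25}. On the Nisnevich site the divisor sequence resolves $\Gm$ by two sums of sheaves pushed forward from points. These are acyclic, so $\HH^i_{\rm Nis}(-,\Gm)=0$ for $i\geq 2$. As line bundles are locally trivial, the Leray spectral sequence shows that $\HH^2(-,\Gm)$ is a Nisnevich sheaf. Thus \eqref{eq:equalizer} is an equalizer, and $\Xcal$ is good.

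In general, embed the group in $\GL_N$ to write $\Xcal=[W/\GL_N]$ with $W$ a smooth algebraic space. Field-valued points lift by Hilbert's Theorem 90. Consider the descent spectral sequence
\[
E_1^{i,m}=\HH^m(\GL_N^{\,i}\times W,\Gm)\Longrightarrow\HH^{i+m}(\Xcal,\Gm).
\]
Its second page can be computed with normalized cochains, that is, those which are trivial on each locus $g_e=1$, for $1\leq e\leq i$. Over each component of $W$, a unit on $\GL_N^{\,i}\times W$ has the form $f\prod_e\det(g_e)^{n_e}$ with $f$ a unit on $W$. For $i\geq 2$ such a unit is normalized only if it is $1$, so $E_2^{i,0}=0$. Every line bundle on $\GL_N^{\,i}\times W$ comes from $W$, so likewise $E_2^{i,1}=0$ for $i\geq 1$. Therefore $\HH^2(\Xcal,\Gm)=E_2^{0,2}$, which says that \eqref{eq:equalizer} is an equalizer.
\end{proof}

\section{Some computations on the affine line}\label{sec:line}

In this section fields have characteristic $p$. The first two lemmas are elementary fragments of Izhboldin's description of the cohomology of a rational function field \cite{Izh}. We prove them directly.

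\begin{lm}\label{lm:partial}
Let $j$ be a variable, $q=1/j$ and $\Ocal_\infty=\bfk[q]_{(q)}$. Every element of $\HH^{n+1}_{p^r}(\bfk(j))$ can be written as
\[
c+w\{q\}+c_\infty,\qquad c\in\HH^{n+1}_{p^r}(\bfk[j]),\quad w\in\HH^n_{p^r}(\bfk),\quad c_\infty\in\HH^{n+1}_{p^r}(\Ocal_\infty).
\]
\end{lm}
\begin{proof}
For $r=1$ the group is generated by the classes of the forms $f\eta$ and $f\eta'\wedge\dd q/q$, with $f\in\bfk(j)$, $\eta\in\Omega^n_\bfk$ and $\eta'\in\Omega^{n-1}_\bfk$. Decompose $f$ according to
\[
\bfk(j)=j\bfk[j]\oplus\bfk\oplus q\Ocal_\infty .
\]
As $\dd q/q=-\dd j/j$, the first summand gives forms over $\bfk[j]$ and the third gives forms over $\Ocal_\infty$. The second gives constant classes and classes $w\{q\}$.

For $r>1$, decompose the image of the given class in $\HH^{n+1}_p(\bfk(j))$. Lift $c$, $w$ and $c_\infty$ by Lemma \ref{lm:dev}(2) and subtract. What remains lies in $\iota\HH^{n+1}_{p^{r-1}}(\bfk(j))$, and we conclude by induction.
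\end{proof}

\begin{lm}\label{lm:residue}
Let $L$ be a field and $w\in\HH^n_{p^r}(L)$. If $w\{t\}\in\HH^{n+1}_{p^r}(L(t))$ is unramified at $t=0$, then $w=0$.
\end{lm}
\begin{proof}
Let $g$ and $i$ be the inclusions of the generic and the closed point of $\Spec(R)$, where $R=L[t]_{(t)}$. By (B), tame symbols define a map of \'etale sheaves $\partial:g_*\nu_r(n)\to i_*\nu_r(n-1)$ which kills $\nu_r(n)$. The group $\HH^1(R,g_*\nu_r(n))$ is a subgroup of $\HH^{n+1}_{p^r}(L(t))$ by the Leray spectral sequence. On it $\partial$ induces a map to $\HH^n_{p^r}(L)$ which kills the unramified classes.

Multiplication by $\{t\}$ is a map of sheaves $\nu_r(n-1)\to g_*\nu_r(n)$, and its composition with $\partial$ is, up to sign, restriction to the closed point. So $w\{t\}$ lies in the subgroup above and $\partial(w\{t\})=\pm w$.
\end{proof}

The third lemma handles quadratic twists in characteristic $2$. It amounts to the computation of the invariants of $\ZZ/2$, due to Totaro \cite{Tot} for $r=1$ and extended to all $r$ in \cite[Section 6]{DP25}. We obtain it from Galois descent.

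\begin{lm}\label{lm:twist}
Let $L$ be a field of characteristic $2$, and let $\varphi\in\HH^{n+1}_{2^r}(L(s))$ be unramified at all closed points of $\bA^1_L$. Suppose that $\varphi$ vanishes over $L(z)$, where $z^2+z=s$. Then $\varphi=\iota([s]\,b)$ for a unique $b\in\K^n_2(L)$.
\end{lm}
\begin{proof}
Milnor's split exact sequence \cite[Theorem 2.3]{Mil}, taken modulo $2^r$, reads
\[
0\to\K^n_{2^r}(L)\to\K^n_{2^r}(L(s))\xrightarrow{\ \partial\ }\bigoplus_{x\in\bA^1_L\text{ closed}}\K^{n-1}_{2^r}(\kappa(x))\to 0 .
\]
By (B) the last two terms are the global sections of a flasque resolution of the Zariski sheaf $\nu_r(n)$ on $\bA^1_L$. Hence $\K^n_{2^r}(L[s])=\K^n_{2^r}(L)$, and this sheaf has no higher Zariski cohomology. The Leray spectral sequence and (C) then identify $\HH^{n+1}_{2^r}(L[s])$ with the group of classes over $L(s)$ that are unramified at all closed points. The same holds for $L[z]$.

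So $\varphi$ lies in the kernel of $\HH^{n+1}_{2^r}(L[s])\to\HH^{n+1}_{2^r}(L[z])$. The extension $L[z]/L[s]$ is \'etale and Galois with group $\ZZ/2$. By the Hochschild--Serre spectral sequence and Lemma \ref{lm:dev}(3), the kernel is
\[
\HH^1(\ZZ/2,\K^n_{2^r}(L[z]))={\rm Hom}(\ZZ/2,\K^n_{2^r}(L))\simeq\K^n_2(L).
\]
The class corresponding to $b$ is the image of the torsor $[s]$ under the map $\ZZ/2\to\nu_r(n)$ sending $1$ to $\iota(b)$. This is $\iota([s]\,b)$.
\end{proof}

\section{Cohomological invariants of $\Mcal_{1,1}$ in characteristic $p$}\label{sec:main}

We consider pairs $(w,\beta)$ with $w\in\HH^n_{p^r}(\bfk)$. If $p=2$, then $\beta\in\K^{n-1}_2(\bfk)$ and $\mu(\beta)=\iota([1]\beta)\in\HH^n_{2^r}(\bfk)$. If $p$ is odd, then $\beta=0$ and all terms containing $\beta$ are to be omitted. Put
\[
\J^n_{p^r}(\bfk)=\{(w,\beta)\mid 12w+\mu(\beta)=0\}.
\]
For $p>3$ this group is zero, and for $p=3$ it is $\HH^n_3(\bfk)$ by Lemma \ref{lm:dev}(3). For $p=2$ we have $2\mu(\beta)=0$, so $12w+\mu(\beta)=3(4w-\mu(\beta))$ and we recover the group of the introduction. The first theorem therefore takes the following form, where $\Phi$ is given by \eqref{eq:Phi} below.

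\begin{thm}\label{thm:main}
Let $\bfk$ have characteristic $p>0$. The map $(c,w,\beta)\mapsto j^*c+\Phi(w,\beta)$ is an isomorphism
\[
\Inv^{n+1}(\bA^1,\HH_{p^r})\oplus\J^n_{p^r}(\bfk)\longrightarrow\Inv^{n+1}(\Mcal_{1,1},\HH_{p^r}).
\]
\end{thm}

\subsection{Setup}\label{sub:setup}

In this subsection $\bfk$ and $\M$ are arbitrary. We use the formulas of \cite[III.1]{Sil}. Let $\bA^5$ be the space of equations
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,
\]
let $D=\{\Delta=0\}$, and let $U=\bA^5\smallsetminus D$. Write $F=\bfk(U)$, and let $\xi\in U(F)$ be the generic equation.

The group $G$ of substitutions $(x,y)\mapsto(u^{-2}x+\rho,\ u^{-3}y+u^{-2}\sigma x+\tau)$ acts on $\bA^5$. It fixes $j=c_4^3/\Delta$, and
\begin{equation}\label{eq:action}
\begin{aligned}
a_1&\mapsto u(a_1+2\sigma), & a_2&\mapsto u^2(a_2-\sigma a_1+3\rho-\sigma^2),\\
a_3&\mapsto u^3(a_3+\rho a_1+2\tau), & \Delta&\mapsto u^{12}\Delta.
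\end{aligned}
\end{equation}
The subgroup $\Gm=\{\rho=\sigma=\tau=0\}$ acts by $a_i\mapsto u^ia_i$. An elliptic curve over a local ring has a Weierstrass equation, unique up to $G$. Hence
\begin{equation}\label{eq:descent}
\Inv(\Mcal_{1,1},\M)=\{\gamma\in\Inv(U,\M)\mid \gamma(g\cdot e)=\gamma(e)\text{ for all points }(g,e)\text{ of }G\times U\}.
\end{equation}

The scheme of pairs consisting of an equation and a singular point $(x,y)$ of its cubic is an affine space $\bA^4$ with coordinates $a_1,a_2,x,y$. Indeed, the equation and its two partial derivatives can be solved for $a_3,a_4,a_6$. This scheme is proper over $\bA^5$, because the point at infinity is always smooth. A singular Weierstrass cubic has exactly one geometric singular point, so we obtain a finite universal homeomorphism
\begin{equation}\label{eq:normalization}
f:\bA^4\longrightarrow D .
\end{equation}
In particular $D$ is irreducible. On the line of equations $y^2+xy=x^3-t$ we have
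\begin{equation}\label{eq:line}
\Delta=t-432t^2,\qquad a_1=c_4=1 .
\end{equation}
So $\Delta$ is a uniformizer of the local ring $\Ocal_D\subset F$ of $\bA^5$ along $D$, while $a_1$ and $c_4$ are units in it. Thus $q=1/j=\Delta/c_4^3$ is also a uniformizer, and $\Ocal_\infty\subset\Ocal_D$.

Finally, let $E_0$ be the elliptic curve over $\bfk(j)\subset F$ given by
\[
y^2+xy=x^3-\frac{36x+1}{j-1728}.
\]
Its $j$-invariant is $j$. In characteristics $2$ and $3$ it is $y^2+xy=x^3-q$, with discriminant $q$. Since $j\neq0,1728$, its automorphism group is $\{\pm1\}$. So $E_0$ and $\xi$ become isomorphic over a separable extension $F'/F$ of degree at most two.

\subsection{The generators}

For $p=2$ we need one class besides $\{\Delta\}$. Set
\[
\alpha=\frac{a_1a_2+a_3}{a_1^3},\qquad \omega=\alpha\,\frac{\dd\Delta}{\Delta}+\frac{\dd a_1}{a_1}.
\]

\begin{lm}\label{lm:theta}
Let $p=2$. The form $\omega$ is regular on $U$. Its class $\theta\in\HH^2_2(\bfk[U])$ satisfies $\theta(g\cdot e)=\theta(e)+[1]\{u\}$ at all points $(g,e)$ of $G\times U$.
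\end{lm}
\begin{proof}
In characteristic $2$ we have $\Delta=a_1^4b_8+a_1^3a_3^3+a_3^4$, where $b_8$ is a polynomial in the $a_i$. Hence $\dd\Delta=a_1^4\,\dd b_8+a_1^3a_3^2\,\dd a_3+a_1^2a_3^3\,\dd a_1$, and
\[
\Delta\,\omega=(a_1a_2+a_3)(a_1\,\dd b_8+a_3^2\,\dd a_3)+(a_2a_3^3+a_1^3b_8+a_1^2a_3^3)\,\dd a_1
\]
has polynomial coefficients.

By Lemma \ref{lm:generic} it suffices to check the second claim where $a_1\neq0$. There $\theta=[\alpha]\{\Delta\}+[1]\{a_1\}$. By \eqref{eq:action}, $g$ adds $(\sigma/a_1)^2+\sigma/a_1$ to $\alpha$, multiplies $\Delta$ by a square, and multiplies $a_1$ by $u$. Only the last of these changes affects $\theta$.
\end{proof}

For any $p$ and any pair $(w,\beta)$, define
\begin{equation}\label{eq:Phi}
\Phi(w,\beta)=w\{\Delta\}+\iota(\theta\beta)\in\HH^{n+1}_{p^r}(\bfk[U]).
\end{equation}
By \eqref{eq:action} and Lemma \ref{lm:theta},
\begin{equation}\label{eq:transform}
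\Phi(w,\beta)(g\cdot e)=\Phi(w,\beta)(e)+(12w+\mu(\beta))\{u\}.
\end{equation}
So by \eqref{eq:descent} the class $\Phi(w,\beta)$ is an invariant of $\Mcal_{1,1}$ when $(w,\beta)\in\J^n_{p^r}(\bfk)$, and the map in Theorem \ref{thm:main} is well defined.

\subsection{Extending across the discriminant}

\begin{prop}\label{prop:extend}
For every $\gamma\in\Inv^{n+1}(\Mcal_{1,1},\HH_{p^r})$ there are $c\in\HH^{n+1}_{p^r}(\bfk[j])$ and a pair $(w,\beta)$ such that $\gamma(\xi)-c-\Phi(w,\beta)$ is unramified along $D$.
\end{prop}
\begin{proof}
Write $\equiv$ for equality in $\HH^{n+1}_{p^r}(F)$ modulo $\HH^{n+1}_{p^r}(\Ocal_D)$. Apply Lemma \ref{lm:partial} to $\gamma(E_0)$. Since $\Ocal_\infty\subset\Ocal_D$ and $q/\Delta$ is a unit of $\Ocal_D$, we get
\[
\gamma(E_0)\equiv c+w\{\Delta\}.
\]
If $p$ is odd, restriction from $F$ to $F'$ is injective by the usual transfer argument in Galois cohomology. Then $\gamma(\xi)=\gamma(E_0)$ over $F$, and we are done.

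Let $p=2$. Put $L=\bfk(j)$ and consider the elliptic curve over $L[s]$
\[
E_s:\quad y^2+xy=x^3+sx^2+q,
\]
which has discriminant $q$. If $z^2+z=s$, the substitution $y\mapsto y+zx$ turns $E_s$ into $E_0$. So Lemma \ref{lm:twist} gives $b\in\K^n_2(L)$ with
\[
\gamma(E_s)=\gamma(E_0)+\iota([s]\,b)\quad\text{over }L(s).
\]
The element of $G(F)$ with $u=a_1^{-1}$, $\rho=a_3/a_1$, $\sigma=0$ and $\tau=(a_4+\rho^2)/a_1$ carries $\xi$ to $y^2+xy=x^3+\alpha x^2+q$ (see \cite[Appendix A]{Sil}). The functions $\alpha,q$ are algebraically independent, as they restrict to $a_2,a_6$ on the plane $a_1=1$, $a_3=a_4=0$. We may therefore embed $L(s)$ in $F$ by $s\mapsto\alpha$, and we obtain
\[
\gamma(\xi)=\gamma(E_0)+\iota([\alpha]\,b).
\]
Let $\beta\in\K^{n-1}_2(\bfk)$ be the tame symbol of $b$ at $q=0$. Then $b-\{q\}\beta\in\K^n_2(\Ocal_\infty)$ by (B). We have $\alpha\in\Ocal_D$, $a_1\in\Ocal_D^*$ and $q=\Delta/a_1^{12}$, so
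\[
\iota([\alpha]\,b)\equiv\iota([\alpha]\{q\}\beta)=\iota([\alpha]\{\Delta\}\beta)\equiv\iota(\theta\beta).\qedhere
\]
\end{proof}

\subsection{Contracting to the origin}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Surjectivity.} Given $\gamma$, choose $c,w,\beta$ as in Proposition \ref{prop:extend}, and consider the invariant
\[
\psi=\gamma-j^*c-\Phi(w,\beta)
\]
of $U$. Its generic value $\psi(\xi)$ is unramified at every point of codimension one of $\bA^5$. By (C) it comes from a class $\psi_0\in\HH^{n+1}_{p^r}(A)$, where $A$ is the local ring of $\bA^5$ at the origin.

Let $R=F[t]_{(t)}$, and consider the injective local homomorphism of $\bfk$-algebras
\[
\lambda:A\longrightarrow R,\qquad a_i\longmapsto t^ia_i .
\]
Over $F(t)$ the class $\lambda(\psi_0)$ is $\psi(t\cdot\xi)$. Both $\gamma$ and $j^*c$ take the same value at $t\cdot\xi$ as at $\xi$, so \eqref{eq:transform} gives
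\begin{equation}\label{eq:key}
\lambda(\psi_0)=\psi(\xi)-(12w+\mu(\beta))\{t\}\quad\text{in }\HH^{n+1}_{p^r}(F(t)).
\end{equation}
The classes $\lambda(\psi_0)$ and $\psi(\xi)$ both come from $R$, the second one through $F\subset R$. By Lemma \ref{lm:residue}, $12w+\mu(\beta)$ vanishes over $F$. It then vanishes over $A$ by (C), and hence over the residue field $\bfk$ of $A$. Thus $(w,\beta)\in\J^n_{p^r}(\bfk)$.

Now \eqref{eq:key} and (C) show that $\lambda(\psi_0)=\psi(\xi)$ in $\HH^{n+1}_{p^r}(R)$. Set $t=0$. The composition $A\to R\to F$ factors through the residue field $\bfk$, so $\psi(\xi)$ comes from $\HH^{n+1}_{p^r}(\bfk)$. By Lemma \ref{lm:generic} the invariant $\psi$ is constant, and we absorb it into $c$.

\emph{Injectivity.} Suppose that $j^*c+\Phi(w,\beta)=0$ with $(w,\beta)\in\J^n_{p^r}(\bfk)$. By Lemma \ref{lm:generic} we may identify $c$ with its generic value, which is $(j^*c)(E_0)$. If $p>3$ then $w=0$, and so $c=0$.

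If $p\leq3$, the equation $E_0$ has discriminant $1/j$. For $p=2$ we also have $\theta(E_s)=[s]\{q\}$ and $\theta(E_0)=0$. Evaluating at $E_0$ therefore gives $c=w\{j\}$. Since $c$ is unramified at $j=0$, Lemma \ref{lm:residue} gives $w=0$, and so $c=0$. For $p=2$, evaluating at $E_s$ now gives $\iota([s]\{q\}\beta)=0$. By the uniqueness in Lemma \ref{lm:twist} we have $\{q\}\beta=0$, and the tame symbol at $q=0$ shows that $\beta=0$.
\end{proof}

\section{Mod $\ell$ computations and coefficients in $\K_{p^r}$}\label{sec:ell}

For a cycle module $\M$ the argument is shorter, because of homotopy invariance: the classes over $\bfk(\bA^m)$ that are unramified at all points of codimension one of $\bA^m$ form a copy of $\M(\bfk)$ \cite[Proposition 8.6]{Rost}. In case (1) below we use the argument given in \cite{Pir,DP21} for short Weierstrass equations, with \eqref{eq:normalization} in place of the normalization of the discriminant curve.

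\begin{prop}\label{prop:cycle}
Let $\bfk$ be any field. Suppose that either
\begin{enumerate}
\item $\M$ is a cycle module killed by an integer $\ell$ invertible in $\bfk$, or
\item ${\rm char}(\bfk)=p$ and $\M=\K_{p^r}$.
\end{enumerate}
Then $\Inv^\bullet(\Mcal_{1,1},\M)=\M^\bullet(\bfk)\oplus\{\Delta\}\cdot\M^{\bullet-1}(\bfk)_{12}$, and the second summand is isomorphic to $\M^{\bullet-1}(\bfk)_{12}$.
\end{prop}
\begin{proof}
Let $\gamma$ be an invariant. We claim that the residue $\partial_D\gamma(\xi)\in\M(\bfk(D))$ comes from an element $w\in\M(\bfk)$.

In case (1), this residue is the whole differential of $\gamma(\xi)$ in Rost's complex of $\bA^5$, so it is a cycle in the complex of $D$. Pushforward along the finite map $f$ of \eqref{eq:normalization} is a map of complexes \cite[Proposition 4.6]{Rost}. It is an isomorphism, because $f$ is bijective and corestriction along a purely inseparable extension is bijective on $\M$. By homotopy invariance for $\bA^4$, the residue equals $f_*w'=\deg(f)\,w'$ for some $w'\in\M(\bfk)$.

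In case (2), restriction from $F$ to $F'$ is injective because $\nu_r(n)$ is an \'etale sheaf. Hence $\gamma(\xi)=\gamma(E_0)$ over $F$. As $q$ is a uniformizer of $\Ocal_D$, we can take for $w$ the residue of $\gamma(E_0)$ at $q=0$.

In both cases $\gamma(\xi)-\{\Delta\}w$ is unramified on $\bA^5$. So $\gamma=c+\{\Delta\}w$ on $U$, with $c\in\M(\bfk)$. The elements $w$ and $c$ are unique, since $w$ is the residue at $t=0$ of the restriction of $\gamma$ to the line \eqref{eq:line}. Finally, an invariant of $U$ of this form changes by $\{u\}\cdot12w$ under $G$. Taking the residue at $u=0$, we see that it satisfies \eqref{eq:descent} exactly when $12w=0$.
\end{proof}

By Lemma \ref{lm:dev}(3), the $12$-torsion of $\K^\bullet_{p^r}(\bfk)$ is $\K^\bullet_{\gcd(12,p^r)}(\bfk)$. So the proposition contains \cite[Theorem 7.2]{DP25} as well as the two computations of \cite[Section 8]{DP25}.

\section{The Brauer group of $\Mcal_{1,1}$}\label{sec:brauer}

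When ${\rm char}(\bfk)=2$ we put
\[
\J=\J^1_8(\bfk)=\{(w,\beta)\in\HH^1(\bfk,\ZZ/8)\times\ZZ/2\mid 4w=\beta\cdot\iota[1]\}.
\]
The second theorem of the introduction is contained in the following statement.

\begin{thm}
For every field $\bfk$,
\[
\Br(\Mcal_{1,1})\simeq
\begin{cases}
\Br(\bA^1_\bfk)\oplus\HH^1(\bfk,\ZZ/12) & \text{if }{\rm char}(\bfk)\neq2,\\
\Br(\bA^1_\bfk)\oplus\HH^1(\bfk,\ZZ/3)\oplus\J & \text{if }{\rm char}(\bfk)=2.
\end{cases}
\]
In characteristic $2$ there is an exact sequence
\[
0\to\HH^1(\bfk,\ZZ/4)\to\J\to\ZZ/2\to0 .
\]
It splits if $x^2+x+1$ has a root in $\bfk$. Otherwise $(w,\beta)\mapsto w$ embeds $\J$ in $\HH^1(\bfk,\ZZ/8)$.
\end{thm}
\begin{proof}
We first recall why $\Br(\Mcal_{1,1})=\Br'(\Mcal_{1,1})$ (see also \cite[Lemma 3.1]{Shin}). Level $3$ or level $4$ structures give a finite \'etale cover of $\Mcal_{1,1}$ by an affine scheme. On that scheme every torsion class admits a twisted vector bundle of positive rank, by Gabber's theorem \cite{Gab}. The endomorphisms of its pushforward form an Azumaya algebra on $\Mcal_{1,1}$ which represents the class.

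Let $N$ be a prime power. By Theorem \ref{thm:BrInv} we have $\Br'(\Mcal_{1,1})_N=\Inv(\Mcal_{1,1},\Br_N)$, and likewise for $\bA^1$. If $N$ is a power of the characteristic, apply Theorem \ref{thm:main} with $n=1$. Otherwise apply Proposition \ref{prop:cycle} to the cycle module $\bigoplus_i\HH^i(-,\mu_N^{\otimes(i-1)})$, whose part of degree two is $\Br_N$, and note that $\Br(\bA^1_\bfk)_N=\Br(\bfk)_N$ by homotopy invariance. In both cases
\[
\Br'(\Mcal_{1,1})_N=\Br(\bA^1_\bfk)_N\oplus B(N).
\]
Here $B(N)=\HH^1(\bfk,\ZZ/\gcd(N,12))$, unless ${\rm char}(\bfk)=2$ and $N=2^r$. In that case $B(N)=\J^1_{2^r}(\bfk)$, which is $\J$ for $r\geq3$ because $4w=\mu(\beta)$ forces $8w=0$.

These decompositions are compatible as $N$ runs through the powers of a prime. Indeed, the Brauer class $w\{\Delta\}$ depends only on the character $w$ with values in $\mathbb{Q}/\ZZ$, and the Brauer class $\iota(\theta)$ does not depend on $r$. Taking the union and summing over all primes gives the formula.

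Let ${\rm char}(\bfk)=2$. The kernel of $(w,\beta)\mapsto\beta$ on $\J$ is $\HH^1(\bfk,\ZZ/4)$. Let $w_0\in\HH^1(\bfk,\ZZ/8)$ be the pullback of the character of ${\rm Gal}(\overline{\FF}_2/\FF_2)$ which sends Frobenius to $1$. Then $4w_0=\iota[1]$, so $(w_0,1)\in\J$ and the sequence is exact. If $x^2+x+1$ has a root in $\bfk$, then $[1]=0$ and $(0,1)$ splits the sequence. If it has none, then $\iota[1]\neq0$, so $w$ determines $\beta$.
\end{proof}

The proof also exhibits generators. Besides the pullbacks from the $j$-line, they are the cyclic algebras $w\{\Delta\}$ with $w\in\HH^1(\bfk,\ZZ/12)$ and, in characteristic $2$, the single class $w_0\{\Delta\}+\theta$, which is defined over $\FF_2$.

\begin{rmk}
For a finite field of characteristic $2$ the theorem gives $\ZZ/12\oplus\ZZ/2$ if the field contains $\FF_4$, and $\ZZ/24$ otherwise. For an algebraically closed field of characteristic $2$ it gives $\ZZ/2$, generated by $\theta$. These are the groups found by Shin \cite{Shin}.
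\end{rmk}

\begin{thebibliography}{GMS03}

\bibitem[Ach24]{Ach} N. Achenjang, \emph{On Brauer groups of tame stacks}, arXiv:2410.06217.

\bibitem[AM20]{AM} B. Antieau and L. Meier, \emph{The Brauer group of the moduli stack of elliptic curves}, Algebra Number Theory \textbf{14} (2020), 2295--2333.

\bibitem[BK86]{BK} S. Bloch and K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES \textbf{63} (1986), 107--152.

\bibitem[\v{C}es19]{Ces} K. \v{C}esnavi\v{c}ius, \emph{Purity for the Brauer group}, Duke Math. J. \textbf{168} (2019), 1461--1486.

\bibitem[DP21]{DP21} A. Di Lorenzo and R. Pirisi, \emph{Brauer groups of moduli of hyperelliptic curves via cohomological invariants}, Forum Math. Sigma \textbf{9} (2021); arXiv:2002.11065.

\bibitem[DP25]{DP25} A. Di Lorenzo and R. Pirisi, \emph{Cohomological invariants and Brauer groups of algebraic stacks in positive characteristic}, Algebr. Geom. \textbf{12} (2025), 189--236; arXiv:2207.08792.

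\bibitem[Gab81]{Gab} O. Gabber, \emph{Some theorems on Azumaya algebras}, in: Groupe de Brauer, Lecture Notes in Math. 844, Springer, 1981, 129--209.

\bibitem[GMS03]{GMS} S. Garibaldi, A. Merkurjev and J.-P. Serre, \emph{Cohomological invariants in Galois cohomology}, Univ. Lecture Ser. 28, Amer. Math. Soc., 2003.

\bibitem[GL00]{GL} T. Geisser and M. Levine, \emph{The $K$-theory of fields in characteristic $p$}, Invent. Math. \textbf{139} (2000), 459--493.

\bibitem[GS88]{GS} M. Gros and N. Suwa, \emph{La conjecture de Gersten pour les faisceaux de Hodge--Witt logarithmique}, Duke Math. J. \textbf{57} (1988), 615--628.

\bibitem[Ill79]{Ill} L. Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem[Izh96]{Izh} O. Izhboldin, \emph{On the cohomology groups of the field of rational functions}, in: Mathematics in St. Petersburg, Amer. Math. Soc. Transl. Ser. 2, 174, 1996, 21--44.

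\bibitem[Lam06]{Lam} T. Y. Lam, \emph{Serre's problem on projective modules}, Springer, 2006.

\bibitem[Mei18]{Mei} L. Meier, \emph{Computing Brauer groups via coarse moduli}, draft, 2018.

\bibitem[Mil70]{Mil} J. Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. \textbf{9} (1970), 318--344.

\bibitem[Pir18]{Pir} R. Pirisi, \emph{Cohomological invariants of algebraic stacks}, Trans. Amer. Math. Soc. \textbf{370} (2018), 1885--1906.

\bibitem[Ros96]{Rost} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996), 319--393.

\bibitem[Shi07]{Shiho} A. Shiho, \emph{On logarithmic Hodge--Witt cohomology of regular schemes}, J. Math. Sci. Univ. Tokyo \textbf{14} (2007), 567--635.

\bibitem[Shi19]{Shin} M. Shin, \emph{The Brauer group of the moduli stack of elliptic curves over algebraically closed fields of characteristic $2$}, J. Pure Appl. Algebra \textbf{223} (2019); arXiv:1705.01657.

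\bibitem[Sil09]{Sil} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. 106, Springer, 2009.

\bibitem[Tot22]{Tot} B. Totaro, \emph{Cohomological invariants in positive characteristic}, Int. Math. Res. Not. (2022); arXiv:2003.08568.

\end{thebibliography}
\end{document}
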